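# A canonical-path proof of the Mossel–Sly theorem on colouring sparse graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mossel and Sly proved that the Glauber dynamics on proper colourings mixes in polynomial time, with a constant number of colours, on $G(n,d/n)$ and on every locally tree-like graph that is sparse along paths. We give a short, self-contained proof by one canonical-path construction and one count. It uses no block dynamics, no correlation decay and no classification of vertices by degree. The exponent in the mixing time is an absolute constant, and local tree-likeness can be weakened to bounded degeneracy.

## 1. Introduction

Let $G=(V,E)$ be a graph on $n$ vertices, $\Omega$ its set of proper $q$-colourings, and $\mu$ the uniform measure on $\Omega$. The *Glauber dynamics* (Gibbs sampler) picks a uniform vertex and gives it a uniform colour among those absent from its neighbours. Its mixing time $t_{\rm mix}$ is the number of steps needed to come within total variation distance $1/(2e)$ of $\mu$ from every starting point in $\Omega$.

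Paths are self-avoiding and may consist of one vertex. Subtrees need not be induced. For a vertex set or subgraph $U$, we write $|U|$ for its number of vertices, $\deg(U)=\sum_{u\in U}\deg_G(u)$, and $B_j(U)$ for the set of vertices within distance $j$ of $U$. The *excess* of a connected graph is its number of edges outside a spanning tree. A graph is *$k$-degenerate* if every nonempty subgraph has a vertex of degree at most $k$. Equivalently, its vertices can be numbered so that each has at most $k$ smaller neighbours.

### The theorem

**Theorem (Mossel and Sly [14, Theorems 1 and 2]).**

**(A)** *For every $d\ge1$ there is $q(d)$ such that, for $q\ge q(d)$, the mixing time on $G(n,d/n)$ is polynomial in $n$ with high probability.*

**(B)** *For all $a,\alpha,t,\delta>0$ there are $q_0$ and $C$ with the following property. Suppose that every ball of radius $a\log n$ in $G$ induces a graph of excess at most $t$, and that every path $\Gamma$ of length at most $a\log n$ satisfies*

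$$\sum_{u\in\Gamma}\sum_{z\ne u}\alpha^{\operatorname{dist}(u,z)}<\delta\log n. \tag{1}$$

*Then $t_{\rm mix}=O(n^C)$ for every $q\ge q_0$.*

### Previous work

The proof in [14] separates good vertices from bad ones, builds skeletons around short cycles, and partitions the graph into blocks. It then proves correlation decay inside the blocks, applies path coupling to the block dynamics, and bounds the relaxation time of each block recursively.

Later work reduced the number of colours in (A) for large $d$. Efthymiou [5] reached $q>11d/2$, and Efthymiou, Hayes, Štefankovič and Vigoda [6] reached $q\ge(1.763\ldots+\varepsilon)d$. Recently Li and Yang [12] reached $q\ge(1+\varepsilon)d$, and Schiller [15] reached $q\ge d+d^{1/2+\varepsilon}$ with nearly quadratic mixing time. Each of these proofs hides the high-degree vertices in blocks, analyses a block dynamics, and compares it with the single-site chain. Galanis and Zhang [8] sample with $q\ge d/\log d$ colours by a different algorithm.

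### What is new

The contribution is a direct proof of (A) and (B), which works with the single-site chain throughout. It gives the following stronger statements, with absolute implied constants.

**Theorem 1.** *Fix $d\ge1$. With high probability, $G(n,d/n)$ has $t_{\rm mix}=O(n^5\log n\log q)$ for all $q\ge700d$.*

**Theorem 2.** *Let $k,D\ge1$. Suppose that $G$ is $k$-degenerate and that*

$$|B_j(\Gamma)|\le D^j(|\Gamma|+\log n)\quad\text{for every path $\Gamma$ and every integer $j\ge1$.} \tag{2}$$

*Then $t_{\rm mix}=O(n^5\log q)$ for all $q\ge3000kD$.*

Theorem 1 gives (A). It does not compete with [5, 6, 12, 15] in the number of colours. Theorem 2 gives (B), as we check in Section 4, and it makes no assumption on short cycles. Section 5, which is not needed for colourings, recovers the companion theorems of [14] on hard-core and soft-constraint models.

### The idea and its sources

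We transform a random colouring $\sigma$ into an independent one $\tau$ by depth-first search on the graph of their conflicts. Vertices on the search stack wait at random spare colours, and any vertex in their way is first moved to its own spare colour. The vertices involved at any moment form a tree. Each vertex of this tree multiplies the congestion by $O(1/q)$, whatever its degree. It then remains only to count trees.

Encoding a path by a complementary configuration is due to Jerrum and Sinclair [10], and random paths to Sinclair [16]. Canonical paths that sweep a small separator across a graph appear in [1, 3, 17]; Vardi [17] puts random temporary colours on the separator. Disagreement clusters of two independent samples go back to van den Berg [2]; see [7] for a recent use in sampling. Our witness trees are in the spirit of Moser and Tardos [13], and our weight $\phi$ is a directed version of the weight in (1).

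## 2. The canonical-path bound

Let $P$ be the transition matrix of the dynamics, and put

$$\mathcal E(f)=\tfrac12\sum_{x,y}\mu(x)P(x,y)(f(x)-f(y))^2 .$$

Let $t_{\rm rel}$ be the least constant such that $\operatorname{Var}_\mu f\le t_{\rm rel}\,\mathcal E(f)$ for all $f$. If it is finite, the chain is irreducible. The matrix $P$ is an average of orthogonal projections in $L^2(\mu)$, so it is reversible with nonnegative eigenvalues. The standard spectral estimate [11, Theorem 12.4] therefore gives

$$t_{\rm mix}\le\big\lceil t_{\rm rel}\log\big(2e/\min_x\mu(x)\big)\big\rceil. \tag{3}$$

For colourings this is $O(t_{\rm rel}\,n\log q)$.

**Lemma 3 (see [16]).** *Suppose that two independent samples $\sigma,\tau$ from $\mu$ are joined by a random walk of at most $N$ steps. Label each step by its two endpoints, in either order. If, for all $x\ne y$, the expected number of steps labelled $(x,y)$ is at most $\rho\,\mu(x)P(x,y)$, then $t_{\rm rel}\le N\rho$.*

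*Proof.* By Cauchy–Schwarz along the walk,

$$\operatorname{Var}_\mu f=\tfrac12\mathbb E(f(\sigma)-f(\tau))^2\le\tfrac N2\sum_{x,y}\rho\,\mu(x)P(x,y)(f(x)-f(y))^2=N\rho\,\mathcal E(f).\qquad\blacksquare$$

## 3. The relaxation time is bounded by a sum over trees

Let $G$ be $k$-degenerate with $k\ge1$, and let $q\ge12k$. Number the vertices $1,\dots,n$ so that each has at most $k$ smaller neighbours. Let $N^+(u)$ be the set of larger neighbours of $u$. Working downwards from $u=n$, define

$$\phi(u)=\deg(u)+\frac8q\,\phi(N^+(u)),\qquad\text{where }\phi(U)=\sum_{z\in U}\phi(z).$$

Call a subtree $T$ of $G$ *light* if it contains a path $\Gamma$ with $\deg(T)\le\phi(\Gamma)$.

**Proposition 4.** *We have $t_{\rm rel}\le64n^3W$, where*

$$W=\max_{w\in V}\ \sum_{\text{light }T\ni w}|T|\,(128/q)^{|T|-1}.$$

Lightness is needed only for Theorem 2. For $G(n,d/n)$ we will sum over all subtrees. The proof has three steps.

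### Step 1. Spare colours

Let $\sigma,\tau$ be independent samples from $\mu$. Call a colour $c$ *heavy at $u$* if

$$\phi\big(\{z\in N^+(u):c\in\{\sigma_z,\tau_z\}\}\big)>\frac4q\,\phi(N^+(u)).$$

Each $z$ is counted for at most two colours, so at most $q/2$ colours are heavy at $u$.

For $u=1,\dots,n$ in turn, choose $\xi_u$ uniformly among the colours that are not heavy at $u$ and that differ from $\sigma_z,\tau_z,\xi_z$ for every neighbour $z<u$. There are always at least $q/2-3k\ge q/4$ choices, and $\xi$ is a proper colouring. Given $\sigma,\tau$, let $\xi'$ be an independent copy of $\xi$. Then, for every fixed $U\subseteq V$,

$$\text{each value of }(\sigma,\tau,\xi|_U,\xi'|_U)\text{ has probability at most }|\Omega|^{-2}(4/q)^{2|U|}. \tag{4}$$

Each vertex $u$ now has a *main pair* $(\sigma_u,\tau_u)$ and a *spare pair* $(\xi_u,\xi'_u)$. Two pairs *meet* if they have a colour in common, in any positions. For adjacent vertices $u,z$:

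- put the edge $uz$ in the *conflict graph* $H$ if the main pairs of $u$ and $z$ meet;
- draw an *arc* $u\to z$ if the spare pair of $u$ meets the main pair of $z$.

By construction, $u\to z$ implies $u<z$. Since neither spare colour of $u$ is heavy,

$$\deg(u)+\sum_{z:\,u\to z}\phi(z)\le\phi(u).$$

Let $R(u)$ be the set of vertices reachable from $u$ along arcs, including $u$. Downward induction on $u$ gives

$$\deg(R(u))\le\phi(u). \tag{5}$$

### Step 2. The walk

At each moment, a vertex is either *parked* or *unparked*. A parked vertex displays its spare pair and hides its main pair. An unparked vertex does the opposite. The first entries of the displayed pairs form a colouring $X$, and the second entries form a colouring $X'$. To *flip* a vertex is to exchange the two entries of its main pair. Flips change neither $H$ nor the arcs.

We use two recursive procedures, in which all loops run in increasing order.

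> **Park$(u)$.** If $u$ is parked, do nothing. Otherwise call Park$(z)$ for each arc $u\to z$, and then park $u$.
>
> **Visit$(v)$.**
> 1. Call Park$(v)$.
> 2. For each neighbour $u$ of $v$ in $H$, call Visit$(u)$ unless it has already been called.
> 3. Flip $v$.
> 4. Unpark the vertices that became parked in line 1, in reverse order.

Park terminates because arcs increase. Start with all vertices unparked, and for $v=1,\dots,n$ call Visit$(v)$ unless it has already been called.

Every vertex is flipped exactly once and ends unparked, so $X$ goes from $\sigma$ to $\tau$. The vertex $v$ is parked throughout lines 2 and 3 of Visit$(v)$, so flipping it does not change $X$. Call each parking or unparking a *move*. There are at most $2n^2$ moves, and each changes $X$ at no more than one vertex.

**Claim.** *The colourings $X$ and $X'$ are always proper.*

*Proof.* Consider an edge $uz$.

If both ends are parked, use that $\xi$ and $\xi'$ are proper.

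Suppose that $u$ is parked and $z$ is not. A vertex is parked after its out-neighbours and unparked before them. So there is no arc $u\to z$, and the displayed pairs do not meet.

Suppose that neither end is parked. If both or neither have been flipped, use that $\sigma$ and $\tau$ are proper. Otherwise, say $u$ has been flipped and $z$ has not. If $uz$ were in $H$, then Visit$(z)$ would have been called before $u$ was flipped. That call would still be in line 2, so $z$ would be parked. Hence $uz\notin H$, and the displayed pairs do not meet. $\square$

### Step 3. The congestion

Consider a move at a vertex $w$, made in line 1 or line 4 of Visit$(v)$. Look at the side of the move on which $w$ is unparked: just before parking, or just after unparking. At that moment, let $(x,x')$ be the value of $(X,X')$ and let $S$ be the set of parked vertices. Let $y$ be the value of $X$ on the other side of the move, so $y_w=\xi_w$. Label the move $(x,y)$.

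**The witness tree.** Line 4 retraces line 1, so the two moves of $w$ in this call have the same set $S$. We give them the same tree, defined just before $w$ is parked.

At that moment the active Visit calls form a path $\Gamma$ in $H$ ending at $v$, and the active Park calls form a path $Q$ of arcs from $v$ to $w$. We have $\Gamma\setminus\{v\}\subseteq S$ and $Q\cap S=\emptyset$. Give each vertex $u\ne w$ of $S\cup Q$ a parent $p$ as follows.

- If $u\in Q\setminus\{w\}$, let $p$ be the next vertex of $Q$. Here $u$ hides its spare pair, and $u\to p$.
- If $u\in\Gamma\setminus\{v\}$, let $p$ be the next vertex of $\Gamma$. Here $u$ hides its main pair, and $up\in H$.
- If $u\in S\setminus\Gamma$, then $u$ was last parked, during line 1 of a still active Visit call, by a call Park$(u)$ issued by some Park$(p)$. This defines $p$. We have $p\in Q$ if that call Park$(p)$ is still active, and $p\in S$ otherwise. Here $u$ hides its main pair, and $p\to u$.

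In the third case $p<u$. Thus following parents leads to $\Gamma\cup Q$ and then to $w$. We obtain a subtree $T$ of $G$, rooted at $w$, with vertex set $S\cup Q$. It contains the path $\Gamma$, and all its vertices are reachable from $\Gamma$ along arcs. By (5), $T$ is light. In all three cases,

$$\text{the hidden pair of $u$ meets one of the two pairs of its parent.} \tag{6}$$

**The record.** Fix $x,y\in\Omega$ that differ exactly at $w$. The *record* of a move labelled $(x,y)$ consists of

$$T,\qquad x',\qquad v,\qquad\text{the line number (1 or 4)},\qquad\text{the hidden pairs on }T.$$

We claim that the record determines $\sigma$, $\tau$, $\xi|_T$ and $\xi'|_T$. Indeed, $Q$ is the path from $v$ to $w$ in $T$, and $S$ is the rest of $T$. The displayed pairs are given by $x$ and $x'$. So we know the spare pairs on $T$ and the current main pairs of all vertices. The main pairs determine $H$. The order of Visit calls and flips depends only on $H$, so $v$ and the line number tell us which vertices have been flipped. Undoing these flips recovers $\sigma$ and $\tau$.

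A given record occurs at most once in a run, since $w$, $v$ and the line number specify the move. By (4), it occurs with probability at most $|\Omega|^{-2}(4/q)^{2|T|}$.

**The count.** Fix $T$. There are at most $|\Omega|$ choices for $x'$, by the Claim, and at most $2|T|$ choices for $v$ and the line number. The hidden pair of $w$ has first entry $y_w$, so it has at most $q$ possible values. Now work outwards from $w$. By (6), each further hidden pair contains one of at most four known colours, so it has at most $8q$ possible values.

The expected number of moves labelled $(x,y)$ is therefore at most

$$\sum_{\text{light }T\ni w}|\Omega|\cdot2|T|\cdot q\,(8q)^{|T|-1}\cdot|\Omega|^{-2}(4/q)^{2|T|}\le\frac{32W}{q|\Omega|}.$$

Since $\mu(x)P(x,y)\ge1/(nq|\Omega|)$, Lemma 3 applies with $N=2n^2$ and $\rho=32nW$. This proves Proposition 4. $\blacksquare$

## 4. Counting trees

### Proof of Theorem 1

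Put $r=\lceil3d\rceil\le4d$. The probability that, for some $s\ge1$, a set of $s$ vertices spans at least $rs$ edges is at most

$$\sum_{s=1}^n\binom ns\binom{\binom s2}{rs}\Big(\frac dn\Big)^{rs}\le\sum_{s=1}^n\Big[\frac{en}s\Big(\frac{esd}{2rn}\Big)^{r}\Big]^s\le\sum_{s=1}^n\Big(\frac s{2n}\Big)^s\le\frac2n.$$

Here we used $ed/(2r)\le1/2$ and $r\ge3$. So with high probability $G$ is $8d$-degenerate, and Proposition 4 applies.

For all $q\ge700d$ we have $128/q\le1/(2ed)$. Hence $W\le Y:=\sum_T|T|^2(2ed)^{1-|T|}$, where the sum is over all subtrees of $G$. By Cayley's formula,

$$\mathbb EY=\sum_{s=1}^n\binom ns s^{s-2}\Big(\frac dn\Big)^{s-1}s^2(2ed)^{1-s}\le en\sum_{s\ge1}2^{1-s}=2en.$$

By Markov's inequality, $Y\le n\log n$ with high probability. Then $t_{\rm rel}\le64n^4\log n$, and (3) finishes the proof. $\blacksquare$

### Proof of Theorem 2

**Lemma 5.** *Let $K\ge1$. In any graph on $n$ vertices, a vertex $w$ lies in at most $en(eK)^{s-1}$ subtrees $T$ with $|T|=s$ and $\deg(T)\le K(s+\log n)$.*

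*Proof.* Explore $T$ breadth-first from $w$. At each vertex write one bit for each incident edge of $G$, in a fixed order, saying whether that edge leads to a child. Pad with zeros to length $m=\lfloor K(s+\log n)\rfloor$. The resulting word has $s-1$ ones and determines $T$. Finally,

$$\binom m{s-1}\le K^{s-1}(1+1/K)^m\le K^{s-1}e^sn.\qquad\square$$

Unrolling its definition, $\phi(u)$ is the sum of $(8/q)^j\deg(u_j)$ over all increasing paths $u=u_0<\dots<u_j$ in $G$, with $j\ge0$. At most $k^j$ increasing paths with $j$ edges end at any given vertex. Also $\deg(B_j(\Gamma))\le2k|B_{j+1}(\Gamma)|$, because every edge touching $B_j(\Gamma)$ lies inside $B_{j+1}(\Gamma)$. So (2) gives, for every path $\Gamma$,

$$\phi(\Gamma)\le\sum_{j\ge0}\Big(\frac{8k}q\Big)^j\deg(B_j(\Gamma))\le2kD(|\Gamma|+\log n)\sum_{j\ge0}\Big(\frac{8kD}q\Big)^j\le K(|\Gamma|+\log n),$$

where $K=4kD$. Thus every light tree satisfies $\deg(T)\le K(|T|+\log n)$. Since $128eK/q\le1/2$, Lemma 5 gives

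$$W\le en\sum_{s\ge1}s\,2^{1-s}=4en.$$

Hence $t_{\rm rel}\le256e\,n^4$, and (3) finishes the proof. $\blacksquare$

### Theorem 2 implies (B)

Assume the hypotheses of (B). We may take $\alpha\le1$, since decreasing $\alpha$ preserves (1). We may also assume $a\log n\ge1$, since otherwise Theorem 2 applies with $k=D=e^{1/a}$. Put $\ell=\lfloor a\log n\rfloor\ge\frac12a\log n$ and $b=\delta\max(1,2/a)$.

*Growth.* Cut an arbitrary path $\Gamma$ into at most $|\Gamma|/\ell+1$ pieces of at most $\ell$ vertices each. By (1),

$$\sum_{u\in\Gamma}\sum_{z\ne u}\alpha^{\operatorname{dist}(u,z)}\le b(|\Gamma|+\log n). \tag{7}$$

Each vertex of $B_j(\Gamma)\setminus\Gamma$ contributes at least $\alpha^j$ to the left side. So (2) holds with $D=(1+b)/\alpha$.

*Degeneracy.* Take a longest path in a subgraph of minimum degree $m\ge1$. If it has at least $\ell$ vertices, then (1) applied to its first $\ell$ vertices gives $\alpha m\ell<\delta\log n$, so $m\le b/\alpha$. Otherwise the path lies in the ball of radius $a\log n$ about its last vertex. That vertex has at least $m$ neighbours on the path, so the ball has excess at least $m-1$, and $m\le t+1$. Thus $G$ is $k$-degenerate with $k=\max(t+1,b/\alpha)$.

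Both $k$ and $D$ depend only on $a,\alpha,t,\delta$. Theorem 2 now gives (B) with $q_0=3000kD$ and $C=5$. $\blacksquare$

*Remark.* If $q$ may grow with $n$, then $t_{\rm mix}=O(n^6)$ uniformly in $q$. For $q\le3n$ this follows from our bounds. For $q>3n$ it follows from the classical bound $O(n\log n)$, valid when $q$ exceeds three times the maximum degree [9].

## 5. Hard-core and soft-constraint models

Mossel and Sly also prove the analogues of (A) and (B) for two other families [14, Theorems 3–6]. The *hard-core model* has $\mu(\sigma)\propto\lambda^{|\sigma|}$ on independent sets $\sigma\in\{0,1\}^V$. A *soft-constraint model* has

$$\mu(\sigma)\propto\exp\Big(\sum_uh(\sigma_u)+\sum_{uz\in E}g(\sigma_u,\sigma_z)\Big),\qquad\sigma\in[q]^V,$$

with $g$ symmetric and finite. In both cases the dynamics resamples a uniform vertex from its conditional distribution, and Section 2 applies unchanged.

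**Theorem 6.** *Let $K\ge1$, and suppose that $\deg(\Gamma)\le K(|\Gamma|+\log n)$ for every path $\Gamma$.*

*(i) The hard-core model with $0<\lambda\le1/(2eK)$ has $t_{\rm rel}=O(n^3)$.*

*(ii) A soft-constraint model with $|g|,|h|\le\varepsilon:=1/(64K)$ has $t_{\rm rel}=O(qn^5)$.*

By (3), both mixing times are polynomial. Under the hypotheses of (B), inequality (7) gives the assumption with $K=\max(1,b/\alpha)$.

The assumption also holds with high probability in $G(n,d/n)$, with $K=10d$. Indeed, given that a particular path $\Gamma$ on $s$ vertices is present, $\deg(\Gamma)/2$ is stochastically at most $s+\operatorname{Bin}(sn,d/n)$. By an exponential moment and a union bound, the failure probability is at most

$$\sum_{s\ge1}nd^{s-1}e^{s+(e-1)ds}e^{-5d(s+\log n)}=O(n^{-4}).$$

*Proof of (i).* Take independent samples $\sigma,\tau$, and let $H$ be the subgraph induced by the vertices where they differ. Give every vertex the spare pair $(0,0)$, draw no arcs, and run the walk of Step 2 on the vertices of $H$.

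As in the Claim, an edge with two unparked ends, exactly one of them flipped, is not in $H$. Its unflipped end $z$ therefore has $\sigma_z=\tau_z$ and may be regarded as flipped. So $X$ and $X'$ are always independent sets.

A move at $w$ labelled $(x,y)$ with $x\ne y$ has $x_w=1$ and $y_w=0$, so $P(x,y)\ge1/(2n)$. Its parked set is $\Gamma\setminus\{w\}$, where $\Gamma$ is the path of active Visit calls. Both $\sigma$ and $\tau$ alternate along $\Gamma$. Hence $x,x',\Gamma$ and the line number determine $H$, the flipped vertices, and then $\sigma,\tau$. Moreover,

$$\mu(\sigma)\mu(\tau)=\mu(x)\mu(x')\lambda^{|\Gamma|-1}.$$

Sum over $x'$, the line number, and the paths $\Gamma$ ending at $w$. By Lemma 5, the expected number of such moves is at most $2\mu(x)\sum_sen(eK\lambda)^{s-1}\le4en\,\mu(x)$. Apply Lemma 3 with $N=2n$ and $\rho=8en^2$. $\square$

*Proof of (ii).* We use a random-cluster expansion, as in [4]. Put $r=e^{4\varepsilon}-1\le1/(2e^2K)$ and

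$$r_{uz}(\sigma,\tau)=e^{g(\sigma_u,\sigma_z)+g(\tau_u,\tau_z)+2\varepsilon}-1\in[0,r].$$

Draw $\sigma,\tau$ and $H\subseteq E$ from the probability measure

$$\nu(\sigma,\tau,H)\propto\prod_ue^{h(\sigma_u)+h(\tau_u)}\prod_{uz\in H}r_{uz}(\sigma,\tau).$$

Summing over $H$ shows that $\sigma,\tau$ are independent samples from $\mu$. Run Step 2 without lines 1 and 4, so that the steps of the walk are the $n$ flips.

Just before $w$ is flipped, let $(x,x')$ be the state and $\Gamma$ the path of active calls. Let $H_1$ consist of the edges of $H$ that touch $\Gamma$, and put $H_0=H\setminus H_1$. Each edge of $H_0$ has both ends flipped or neither, so

$$\nu(\sigma,\tau,H)\le\nu(x,x',H_0)\,r^{|H_1|}.$$

The data $x,x',H_0,H_1,w$ determine $\sigma,\tau,H$, and $H_1$ contains the edges of $\Gamma$. Fix $x,y$ that differ exactly at $w$, and sum over $x',H_0,H_1$ and $\Gamma$. By Lemma 5, the expected number of steps from $x$ to $y$ is at most

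$$\mu(x)\sum_{\Gamma\text{ ending at }w}r^{|\Gamma|-1}(1+r)^{\deg(\Gamma)}\le\mu(x)\sum_{s\ge1}en(eKr)^{s-1}e^sn\le2e^2n^2\mu(x).$$

Since $\deg(w)\le K(1+\log n)$, we have $P(x,y)\ge e^{-2\varepsilon(1+\deg(w))}/(qn)\ge1/(eqn^2)$. Apply Lemma 3 with $N=n$ and $\rho=2e^3qn^4$. $\blacksquare$
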